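# Sharp escape laws for Sine-Wiener noise, from the Gaussian limit down to the critical amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract**

Sine-Wiener (SW) noise with amplitude $A$ and large phase diffusion $D$ has been observed to induce escape much like Gaussian white noise of intensity $\varepsilon=2A^2/D$. In this paper we determine when this is true and what happens otherwise. First, test functions are built from the Mathieu ground state, with errors that are uniform in the amplitude. For a one-dimensional double well they give the mean first exit time, prefactor included, with relative error $O(\sqrt\varepsilon)$ uniformly over all amplitudes above the escape threshold $A_c$. It follows that the Gaussian replacement is asymptotically exact for weak noise if and only if $D\ll A^4$. Then the limit $A\downarrow A_c$ is treated at fixed $D$, where averaging does not apply, and the exit time is determined up to a bounded factor. Finally, for the Maier-Stein system we find the exact threshold and prove that the logarithm of the exit time grows like $KD(A-A_c)^{-3/2}$, with an explicit constant $K$.

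## 1. Introduction

Physical perturbations are bounded, and the SW noise is one of the most common models that respect this fact [1, 2]. Wang, Leng, Liu and Zheng [1] studied the escape it induces from a double well and from the Maier-Stein system. Their simulations indicate that for large $D$ the mean first exit time (MFET) obeys the Arrhenius law with intensity $2A^2/D$, and that the quasi-potential is close to the Gaussian one. They proposed to replace the SW noise by an equivalent white noise. They also noted that escape needs a minimal amplitude.

For fixed $A$ and $D\to\infty$, exponential rates are given by the large deviation theory of averaging [3], and in general they differ from those of the diffusion approximation [4]. The SW noise is also one component of the velocity of an active Brownian particle, whose large deviations are governed by a Mathieu eigenvalue [5, 6]. From this eigenvalue Smith [7] derived, by the optimal fluctuation method, the exponent $S$ of Eq.(10) and the expansions in Eq.(3) below. Prefactors have been calculated for dichotomous noise [8], by formal asymptotics for switching systems [9], and perturbatively for active particles with additional thermal noise [10].

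Less is known near the threshold. Escape times near such bifurcations were estimated for random maps in [11]. Recently Root, Löwen, Sollich, Caprini and Antonov [12] estimated the near-critical escape rate of an active particle from the probability that its orientation stays in a shrinking window during the passage. Such a scaling argument leads to the power $3/2$, as does a formal use of Smith's exponent, so we do not claim the power itself as new.

In this paper we prove a formula for the MFET itself, not only its logarithm, which holds uniformly from the threshold to the white noise limit. We then show that near the threshold the exponent $S$ is correct up to an additive constant even when $D$ is not large. We also obtain the threshold law, with its constant, for a planar system that need not be a gradient system. The method is that of perturbed test functions [13]. What is added to it is an error bound that survives when the amplitude barely exceeds the restoring force.

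The Mathieu ground state is analyzed in Section 2, and the test functions are constructed in Section 3. The double well is treated in Section 4 and the Maier-Stein system in Section 5. Conclusions are given in Section 6.

## 2. The Sine-Wiener noise and its ground state

We write the noise as

$$\xi(t)=A\sin(\sqrt D\,w_t)=A\cos\theta_t,\qquad \varepsilon=\frac{2A^2}{D},\qquad \ell=\frac{2A}{D}.\tag{1}$$

The phase $\theta_t$ is a Brownian motion on the circle with generator $\frac D2\partial_\theta^2$. Its initial value may be arbitrary. The average over the circle is denoted by $\langle\cdot\rangle$. The letters $c,C$ denote positive constants, and $\asymp$ means that a ratio lies between two such constants.

We shall use a standard consequence of the Brownian small-ball estimate. Given $t_0,\eta,D_0>0$ and a target angle, the phase stays within $\eta$ of the target throughout $[\eta,t_0]$ with probability at least $e^{-CD}$, for all $D\ge D_0$ and all initial phases. We call this *steering* the phase.

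Let $\lambda(k)$ be the largest eigenvalue of $\partial_\theta^2+k\cos\theta$ on the circle. It is simple, and it is an even, analytic, strictly convex function of $k$. In Mathieu notation $\lambda(k)=-a_0(2k)/4$, and [14, §§28.6, 28.8] gives

$$\lambda=\frac{k^2}2-\frac{7k^4}{32}+O(k^6)\quad(k\to0),\qquad \lambda=k-\sqrt{\frac k2}+\frac1{16}+O(k^{-1/2})\quad(k\to\infty).\tag{2}$$

Hence $u=\lambda(k)/k$ has an odd, increasing, analytic inverse $k(u)$ on $(-1,1)$. With $\gamma=1-u$,

$$k=2u+\tfrac72u^3+O(u^5)\quad(u\to0),\qquad k=\frac1{2\gamma^2}-\frac1{8\gamma}+O(1)\quad(u\to1).\tag{3}$$

Put

$$v=\cos\theta-u,\qquad Q=\partial_\theta^2+k(u)\,v .$$

The kernel of $Q$ is spanned by a positive even function $\varphi(u,\theta)$, normalized by $\varphi(u,0)=1$.

For $k>0$, integration by parts gives

$$\lambda\langle\varphi^2\rangle=-2k\langle\varphi\varphi_\theta\sin\theta\rangle-\langle\varphi_\theta^2\rangle\le k^2\langle\varphi^2\sin^2\theta\rangle .$$

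In the Fourier basis the operator is tridiagonal with positive off-diagonal entries, so the Fourier coefficients of $\varphi$ are positive. Thus $\langle\varphi^2\cos2\theta\rangle>0$ and $\lambda<k^2/2$. Together with Eq.(3), this yields

$$k(u)\ge 2u+cu^3,\qquad 0\le u<1.\tag{4}$$

As $u\to1$, the ground state concentrates in an arc of width $\sqrt\gamma$. To describe this, let

$$\omega=1-u\cos\theta,\qquad Z=\omega/\gamma,\qquad \|F\|_m=\sup_\theta Z^m|F| .$$

For $-\frac12\le u<1$ we have $|v|\le\omega$, $Z\ge\frac13$ and $\langle Z^{-1}\rangle\le C\sqrt\gamma$. We write $F=O_m(\gamma^p)$ if $\|\partial_u^jF\|_m\le C_j\gamma^{p-j}$ for every $j\ge0$. Both indices add under multiplication. The functions $v$ and $\omega$ are $O_{-1}(\gamma)$, and $F=O_1(\gamma^p)$ implies $\langle F\rangle=O_0(\gamma^{p+1/2})$.

Finally, let $\kappa=\langle\varphi_\theta^2\rangle/k^2$. Since $\varphi=1+k(\cos\theta-1)+O(k^2)$, this function is smooth and positive, with $\kappa(0)=\frac12$.

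**Lemma 1.** *The following hold uniformly for $-\frac12\le u<1$.*

(i) *For $m\in\{0,2\}$ and every even $C^2$ function $F$ on the circle, $\|F\|_m\le C(|F(0)|+\gamma\|QF\|_{m-1})$.*

(ii) *$\varphi\ge c$ on the arc $\{v\ge-\gamma\}$, which we call the core. Moreover $\langle\omega\varphi\rangle\asymp\gamma^{3/2}$, $\kappa\asymp\gamma^{7/2}$ and $k'(u)\asymp\gamma^{-3}$.*

(iii) *$k=O_0(\gamma^{-2})$ and $\varphi=O_2(1)$.*

(iv) *If $r=O_{-1}(\gamma^p)$ is even and $\langle r\varphi\rangle=0$, then the even solution of $QF=r$ with $F|_{\theta=0}=0$ is $O_0(\gamma^{p+1})$.*

*Proof.* On compact ranges of $u$ the claims follow from Gronwall's inequality and smooth dependence on $u$. We may therefore take $\gamma$ small, so that $k\asymp\gamma^{-2}$.

(i) We have $Z_\theta^2\le2Z/\gamma$, $|Z_{\theta\theta}|\le1/\gamma$ and $-v\ge\gamma(Z-2)$. Hence, for a large fixed $N$,

$$QZ^{-m}\le-c\gamma^{-1}Z^{1-m}\quad\text{on }\{Z\ge N\}.$$

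The arc $\{Z\le N\}$ has length $O(\sqrt\gamma)$, and $|kv|\le C/\gamma$ on it. Since $F_\theta(0)=0$, Gronwall's inequality gives the bound on this arc. On the complementary arc $kv<0$, and the maximum principle compares $\pm F$ with a multiple of $Z^{-m}$.

(ii) By (i), $\varphi\le CZ^{-2}$. Harnack's inequality in the variable $\theta/\sqrt\gamma$ gives $\varphi\ge c$ on the core. Therefore $\langle\omega\varphi\rangle\asymp\gamma^{3/2}$ and $\langle\varphi^2\rangle\asymp\gamma^{1/2}$.

Since $\varphi$ falls from $1$ to $\frac12$ within a distance $O(\sqrt\gamma)$, we have $\langle\varphi_\theta^2\rangle\ge c\gamma^{-1/2}$. Also $\langle\varphi_\theta^2\rangle=k\langle v\varphi^2\rangle\le C\gamma^{-1/2}$. So $\langle v\varphi^2\rangle\asymp\gamma^{3/2}$ and $\kappa\asymp\gamma^{7/2}$. Differentiating $Q\varphi=0$ in $u$ and pairing with $\varphi$ gives $k'\langle v\varphi^2\rangle=k\langle\varphi^2\rangle$, which proves the last claim.

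(iii) We use induction on $j\ge1$. Differentiating $j$ times gives

$$Q\,\partial_u^j\varphi=-(\partial_u^jk)\,v\varphi+r_j ,$$

where $r_j$ contains only lower derivatives and $\|r_j\|_1\le C\gamma^{-1-j}$. Pairing with $\varphi$ gives $|\partial_u^jk|\le C\gamma^{-2-j}$. Since $\partial_u^j\varphi$ vanishes at $\theta=0$, part (i) gives $\|\partial_u^j\varphi\|_2\le C\gamma^{-j}$.

(iv) The solution exists by the Fredholm alternative and is smooth in $u$. Differentiate $QF=r$ repeatedly, use $kv=O_{-1}(\gamma^{-1})$, and apply (i) with $m=0$ at each step. ∎

## 3. The test functions

Consider

$$\dot x=-f(x)+A\cos\theta_t,\qquad f=V',\tag{5}$$

with $V$ smooth, and put $u=f(x)/A$. The generator of $(x,\theta)$ is

$$L=Av\,\partial_x+(A/\ell)\,\partial_\theta^2 .$$

We work on a compact interval on which $-\frac12\le u<1$, with $A$ bounded away from zero. Primes now denote derivatives in $x$. Let $\Phi'=k(u)/\ell$.

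Fix a smooth function $\zeta_0(u)$ equal to $1$ for $u\le\frac14$ and to $0$ for $u\ge\frac12$. Define

$$\chi=\frac{\varphi-\zeta_0}{k\sqrt\kappa},\qquad \sigma=\frac{\sqrt\kappa\,\omega}{\langle\omega\varphi\rangle}.$$

Both are smooth at $u=0$, where $\sigma=1/\sqrt2$. By Lemma 1 and $\kappa=\langle v\varphi^2\rangle/k$,

$$\chi=O_0(\gamma^{1/4}),\qquad \sigma=O_{-1}(\gamma^{5/4}),\qquad \sigma\asymp\gamma^{1/4}\omega .$$

The definition gives $Q\chi=-\zeta_0v/\sqrt\kappa$, $\chi_{\theta\theta}=-v\varphi/\sqrt\kappa$ and $\langle\chi_\theta^2\rangle=1$. Consequently

$$\langle v\chi\varphi\rangle=\sqrt\kappa=\langle\sigma\varphi\rangle,\qquad \langle v\chi_u\varphi\rangle=\tfrac12\sqrt\kappa\,\partial_u\langle\chi_\theta^2\rangle=0 .$$

The second identity is the reason why the prefactor will contain no correction from the interior of the well. By Lemma 1(iv), we can solve

$$Q\chi_1=-v\chi_u,\qquad Q\chi_2=\sigma-v\chi,\qquad \chi_1=O_0(\gamma^{5/4}),\quad\chi_2=O_0(\gamma^{9/4}).$$

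For a smooth function $M(x)$, define

$$h=\frac1\varepsilon\int^x\frac{\zeta_0}{\sqrt\kappa}\,e^\Phi M\,dx+\frac{e^\Phi}{A}\Psi,\qquad \Psi=M\chi+\ell\,(Mu'\chi_1+M'\chi_2),\tag{6}$$

where the integral starts at the left end of the interval.

**Lemma 2.** *With $C$ independent of $A$, $D$ and $M$,*

$$Lh=e^\Phi\sigma\,(M'+R),\tag{7}$$

$$|R|\le C\ell\,(\gamma+u'^2)\,(|M|+|M'|+|M''|).\tag{8}$$

*Proof.* Direct differentiation gives

$$e^{-\Phi}Lh=\frac{\zeta_0vM}{\ell\sqrt\kappa}+\frac1\ell Q\Psi+v\,\partial_x\Psi .$$

The first term cancels $MQ\chi/\ell$. The equations for $\chi_1$ and $\chi_2$ cancel $v\,\partial_x(M\chi)$ and leave $\sigma M'$. Thus Eq.(7) holds with

$$R=\ell\,\frac v\sigma\,\partial_x(Mu'\chi_1+M'\chi_2).$$

Since $|v|/\sigma\le C\gamma^{-1/4}$,

$$|R|\le C\ell\left[(\gamma|u''|+u'^2)|M|+\gamma|u'||M'|+\gamma^2|M''|\right].$$

The functions $u'$ and $u''$ are uniformly bounded, so Eq.(8) follows. ∎

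No negative power of $\gamma$ appears in Eq.(8), although $k$ diverges as $\gamma\to0$. This makes the estimates below uniform up to the threshold.

## 4. Escape from a one-dimensional double well

Let $a<s$ be the bottom of the well and the top of the barrier. We assume that

- $f<0$ on $(-\infty,a)$, $f>0$ on $(a,s)$, and $f(s)=0$;
- $V''(a)>0>V''(s)$;
- $f(x)\le-cx^2$ near $-\infty$.

Let $\tau$ be the first time at which $x=s$, and put

$$\Delta V=V(s)-V(a),\qquad A_c=\max_{[a,s]}f,\qquad\delta=A-A_c.\tag{9}$$

If $A\le A_c$, a particle started at $a$ never escapes. For $A>A_c$, take $\Phi(a)=0$ and define

$$S=\Phi(s)=\frac D{2A}\int_a^sk\!\left(\frac{V'(x)}A\right)dx,\qquad T_*=\frac{\pi\,e^{S}}{\sqrt{V''(a)\,|V''(s)|}}.\tag{10}$$

**Theorem 1.** *Fix $x_0<s$ and an integer $n\ge1$. There are $\varepsilon_0$ and $C$, depending only on $V$, $x_0$ and $n$, such that*

$$\left|\frac{\mathrm E\,\tau^n}{n!\,T_*^n}-1\right|\le C\sqrt\varepsilon\tag{11}$$

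*for all $A>A_c$, all $D$ with $\varepsilon\le\varepsilon_0$, and all initial states with $x\le x_0$. In particular, $\tau/T_*$ converges in law to a unit exponential variable as $\varepsilon\to0$, however $A>A_c$ varies.*

*Proof.* Let $I_a=[a-\rho,a+\rho]$ and $I_s=[s-\rho,s]$. For small fixed $\rho$ we have $|u|\le\frac14$ on both intervals, and $\varepsilon\Phi'=2f+O(|f|^3)$ there, uniformly in $A$. We may assume that $\varepsilon\Phi\le\Delta V$ on $I_a$ and that $x_0\in I_s$. By Eq.(4), $\varepsilon\Phi'\ge2f$ on $[a,s]$. Hence

$$\Phi\le S-c/\varepsilon\ \text{ on }[a-\rho,x_0],\qquad \Phi\ge c/\varepsilon\ \text{ on }I_s.\tag{12}$$

Choose a smooth cutoff $0\le\zeta\le1$, supported inside $I_a$ and equal to $1$ near $a$. Solve

$$M_\pm'=\sqrt2\,\zeta e^{-\Phi}\pm\sqrt\varepsilon\,M_\pm,\qquad M_\pm(a-\rho)=0 .$$

Let $h_\pm$ be the corresponding functions (6) on $[a-\rho,s]$, extended by zero to the left.

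First we find their boundary values. Laplace's method gives $0\le M_\pm\le C\sqrt\varepsilon$, and

$$M_\pm=\sqrt{2\pi\varepsilon/V''(a)}\,\big(1+O(\sqrt\varepsilon)\big)\quad\text{on }[a+\rho,s].$$

The factor $\zeta_0/\sqrt\kappa$ is bounded, and it equals $\sqrt2+O(s-x)$ on $I_s$. A second use of Laplace's method gives

$$\int_{I_s}\frac{\zeta_0}{\sqrt\kappa}\,e^\Phi dx=e^S\sqrt{\frac{\pi\varepsilon}{2|V''(s)|}}\,\big(1+O(\sqrt\varepsilon)\big).$$

The rest of the integral in Eq.(6) is negligible by Eq.(12), and $\Psi=O(\sqrt\varepsilon)$. Therefore

$$h_\pm(s,\theta)=T_*\big(1+O(\sqrt\varepsilon)\big),\qquad |h_\pm|\le e^{-c/\varepsilon}T_*\quad\text{for }x\le x_0.\tag{13}$$

Next we estimate $Lh_\pm$. Let $g=\min(|f|,1)$. We have $\ell\le\varepsilon/A_c$, and $\ell|\Phi'|=|k|\le Cg$ on $I_a$. So Eq.(8) gives

$$|R|\le C\varepsilon M_\pm+C(\varepsilon+g)e^{-\Phi}\mathbf 1_{I_a}.$$

Since $\sqrt2\,\sigma=1+O(g)$ on $I_a$, for small $\varepsilon$ we obtain

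$$\pm(Lh_\pm-\zeta)\ge\tfrac12\sqrt\varepsilon\,e^\Phi\sigma M_\pm-C(\varepsilon+g).$$

The first term on the right is nonnegative, and it exceeds $2$ on $I_s$ by Eq.(12). Outside $I_s$ we have $1-\zeta\le Cg$. Thus, for all $x\le s$,

$$Lh_-\le1+C(\varepsilon+g),\qquad Lh_+\ge1+\mathbf 1_{I_s}-C(\varepsilon+g).$$

To remove $g$, choose a bounded smooth function $U$ with $U'=f$ on $[a-1,s]$, $U'<0$ on $(-\infty,a)$, and $U'=-(x-a)^{-2}$ for $x\le a-2$. Then $fU'\ge cg^2$ and $|vU''|\le C(1+fU')$. The bounded function $\hat U=U+\ell U'\cos\theta$ satisfies

$$L\hat U=-fU'+\varepsilon vU''\cos\theta\le-cg^2+C\varepsilon .$$

Now $g\le\sqrt\varepsilon+g^2/\sqrt\varepsilon$. For a large constant $C_1$, the functions $\hat h_\pm=h_\pm\mp C_1\varepsilon^{-1/2}\hat U$ therefore satisfy

$$L\hat h_-\le1+C\sqrt\varepsilon,\qquad L\hat h_+\ge1+\mathbf 1_{I_s}-C\sqrt\varepsilon .$$

They still satisfy Eq.(13), because $T_*\ge ce^{2\Delta V/\varepsilon}$.

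Before time $\tau$ the process stays in a compact set. Apply Dynkin's formula at $\tau\wedge t$ and let $t\to\infty$, first for $\hat h_+$, which shows that $\mathrm E\tau<\infty$, and then for $\hat h_-$. For $x\le x_0$ this gives

$$T_*(1-C\sqrt\varepsilon)\le\mathrm E\tau\le\mathrm E\tau+\mathrm E\int_0^\tau\mathbf 1_{I_s}(x_t)\,dt\le T_*(1+C\sqrt\varepsilon).\tag{14}$$

This proves the case $n=1$. It also shows that the mean time spent in $(x_0,s)$ is $O(\sqrt\varepsilon\,T_*)$. Solutions driven by the same noise preserve their order, so the upper bound on $\mathrm E\tau$ holds for every $x<s$.

By the Markov property, the moments $m_n=\mathrm E\tau^n$, as functions of the initial state, satisfy

$$m_n=n\,\mathrm E\int_0^\tau m_{n-1}(x_t,\theta_t)\,dt .$$

Induction gives the upper bound in Eq.(11) for every $x<s$. Restricting the integral to $\{x_t\le x_0\}$ gives the lower bound. Convergence in law follows from convergence of the moments. ∎

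We can now decide when the replacement proposed in [1] is valid. For white noise of intensity $\varepsilon$, the classical MFET to the barrier top is [15]

$$T_G\sim\frac{\pi\,e^{2\Delta V/\varepsilon}}{\sqrt{V''(a)|V''(s)|}}.$$

Thus $\log(\mathrm E\tau/T_G)=S-2\Delta V/\varepsilon+o(1)$. By Eq.(4), the difference $S-2\Delta V/\varepsilon$ is at least $cD/A^4$ for every $A>A_c$. By Eq.(3),

$$S-\frac{2\Delta V}\varepsilon=\frac{7D}{4A^4}\left(\int_a^sf^3dx+O(A^{-2})\right),\qquad A\to\infty.\tag{15}$$

Hence the following statements hold along any sequence of parameters with $A>A_c$ and $\varepsilon\to0$.

(i) $\varepsilon\log\mathrm E\tau$ tends to the Gaussian quasi-potential $2\Delta V$ if and only if $A\to\infty$.

(ii) $\mathrm E\tau/T_G\to1$ if and only if $D/A^4\to0$.

(iii) If $D/A^4\to\Lambda\in[0,\infty]$, then $\mathrm E\tau/T_G\to\exp\big(\frac74\Lambda\int_a^sf^3dx\big)$.

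For the potential $V=-x^2/4+x^4/8$ of [1], the integral is $1/320$, and the limit in (iii) is $\exp(7\Lambda/1280)$.

Escape also becomes rare when $A\downarrow A_c$ with $D$ fixed. In this case the noise is neither fast nor weak. Assume that $f$ attains its maximum on $[a,s]$ at a single point $x_c$, with

$$A_c-f(x_c+t)=\beta t^2+\beta_3t^3+\beta_4t^4+O(t^5),\qquad\beta>0 .$$

**Theorem 2.** *Let the particle start at $a$, and fix $D_0>0$. There are $\delta_0,C>0$ such that*

$$C^{-1}e^S\le\mathrm E\tau\le Ce^S\qquad\text{for all }D\ge D_0,\ 0<\delta\le\delta_0.\tag{16}$$

*In the same range,*

$$\log\mathrm E\tau=\frac{\pi D}{8\sqrt\beta}\left(\frac{A_c}{\delta^{3/2}}+\frac{B}{\delta^{1/2}}\right)+O(D),\qquad B=\frac12+A_c\left(\frac{15\beta_3^2}{8\beta^3}-\frac{3\beta_4}{2\beta^2}\right).\tag{17}$$

*Proof.* Theorem 1 gives Eq.(16) for large $D$, so let $D$ range over a compact interval $[D_0,D_1]$. On $J=[x_c-\rho,x_c+\rho]$, let $h_\pm$ be the functions (6) with $M=e^{\pm x}$.

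If $\rho$ and $\delta_0$ are small, then $\gamma+u'^2$ is small on $J$, and $\zeta_0=0$ there. Lemmas 1 and 2 give

$$\pm Lh_\pm>0,\qquad |h_\pm|\le Ce^\Phi,\qquad h_\pm\ge c\gamma^{1/4}e^\Phi\ \text{ where }v\ge0.\tag{18}$$

Fix such a $\rho$. Then $\Phi(x_c-\rho/2)$ and $S-\Phi(x_c+\rho)$ are bounded as $\delta\to0$. Steering the phase to $\pi$ shows that the exit time from $J$ has bounded mean. Note also that $v\ge0$ whenever the particle first reaches a level from the left.

For the lower bound, start at $x_c-\rho/2$ with any phase, and let $p$ be the probability of leaving $J$ on the right. Optional stopping for $h_-$ gives $C\ge cpe^S-C$, so $p\le Ce^{-S}$. The mean number of attempts is therefore at least $ce^S$. Each attempt is preceded by a passage from $x_c-\rho$ to $x_c-\rho/2$, which takes time at least $\rho/(2A)$.

For the upper bound, note that at $\delta=0$ we have $\gamma\asymp(x_c-x)^2$ and $\Phi\asymp(x_c-x)^{-3}$ as $x\uparrow x_c$. By Eq.(18), we can fix $x_1\in(x_c-\rho,x_c)$ and reduce $\delta_0$ so that

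$$h_+(x_1,\theta)\ge1+\sup_{\theta'}|h_+(x_c-\rho,\theta')|\qquad\text{whenever }v\ge0 .$$

Starting from such a state, optional stopping for $h_+$ shows that the particle leaves $J$ on the right with probability at least $ce^{-S}$.

Now divide the motion into cycles, stopping as soon as $s$ is reached. In each cycle, wait until $x\le x_c-\rho$, then until $x=x_1$, then until the particle leaves $J$, and then for a fixed time $t_0$. Steering to $\pi$, $0$ and $\pi$, respectively, shows that the first three stages have geometric tails, uniformly in $\delta$.

On $[x_c+\rho/2,s]$ we have $A-f\ge c$. Hence, for large $t_0$, steering to $0$ takes the particle from $x_c+\rho$ to $s$ during the last stage with probability at least $c$. Each cycle thus has bounded conditional mean duration, and conditional success probability at least $ce^{-S}$. This proves Eq.(16).

Finally, Eq.(3) gives

$$S=\frac{DA}4\int_a^s\frac{dx}{(A-f)^2}-\frac D{16}\int_a^s\frac{dx}{A-f}+O(D).$$

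Near $x_c$, substitute $A_c-f=y^2$ and write $dx/dy=j_0+j_1y+j_2y^2+\cdots$. Series inversion gives $j_0=\beta^{-1/2}$ and $A_cj_2=(B-\frac12)j_0$. The odd terms integrate to zero, so

$$S=\frac{\pi DA}8\left(j_0\delta^{-3/2}+j_2\delta^{-1/2}\right)-\frac{\pi D}{16}j_0\delta^{-1/2}+O(D).$$

Inserting $A=A_c+\delta$ gives Eq.(17). ∎

For the potential of [1], $A_c=\sqrt3/9$, $\beta=\sqrt3/2$, $\beta_3=-\frac12$ and $\beta_4=0$. At every fixed $D>0$, therefore,

$$\mathrm E\tau\asymp\exp\left[\frac{\pi D}8\Big(\frac43\Big)^{1/4}\left(\frac{\sqrt3}{9\,\delta^{3/2}}+\frac{23}{36\,\delta^{1/2}}\right)\right],\qquad\delta\downarrow0 .$$

## 5. Escape from the Maier-Stein system

Let $\alpha,\mu>0$, and let $\theta_1,\theta_2$ be independent phases with the same $D$. Consider

$$\dot x=x-x^3-\alpha xy^2+A\cos\theta_1,\qquad\dot y=-\mu y(1+x^2)+A\cos\theta_2.\tag{19}$$

The particle starts at $(-1,0)$, and $\tau$ is the first time at which $x=0$. We write $z=(x,y)$ and denote the drift by $b(z)$. Inequalities between vectors are componentwise.

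Under the constant force $(A,A)$, the equilibria satisfy

$$y=Y(x):=\frac A{\mu(1+x^2)},\qquad G(x):=x-x^3-\alpha xY(x)^2+A=0 .$$

For $x<0$ and $t=x^2$,

$$G/|x|=At^{-1/2}+\alpha A^2\mu^{-2}(1+t)^{-2}+t-1 .$$

This expression increases with $A$ and has a positive second derivative in $t$. Its minimum is zero for exactly one amplitude, namely

$$A_c=\max_{0<X<1}\frac{2X(1-X^2)}{1+\sqrt{1+4\alpha\mu^{-2}X^2(1-X^2)(1+X^2)^{-2}}}.\tag{20}$$

From now on $Y$ and $G$ are taken at $A=A_c$. Then $G\ge0$ on $x\le0$, with a single zero $x_c\in(-1,0)$, and $G''(x_c)>0$. Put

$$y_c=Y(x_c),\qquad q=Y'(x_c)>0,\qquad m=\alpha q/\mu,\qquad \delta=A-A_c .$$

**Theorem 3.** *If $A\le A_c$, escape is impossible. As $\delta\downarrow0$, uniformly for $D\ge D_0>0$,*

$$\log\mathrm E\tau=\frac{KD}{\delta^{3/2}}\,(1+o(1)),\qquad K=\frac{\pi A_c\,(1+\sqrt m)^2(1+mq)}{8\,(1+m)^{3/2}\sqrt{G''(x_c)/2}}.\tag{21}$$

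*Moreover, every escaping path passes within $O(\sqrt\delta)$ of one of the points $(x_c,\pm y_c)$.*

The proof reduces the motion near these points to a scalar equation driven by both noises,

$$\dot X=g(X)-\sum_{i=1}^2a_i(1-\cos\theta_i),\qquad g(X)=\tilde\delta+\tilde\beta X^2.\tag{22}$$

Here $a_1,a_2,\tilde\beta$ range over a compact subset of $(0,\infty)$, and $D\ge D_0$. Put

$$P_0=\frac{D(\sqrt{a_1}+\sqrt{a_2})^2}{4g^2},\qquad I=\int_{\mathbb R}P_0\,dX=\frac{\pi D(\sqrt{a_1}+\sqrt{a_2})^2}{8\,\tilde\beta^{1/2}\,\tilde\delta^{3/2}} .$$

**Lemma 3.** *Fix $\vartheta\in(0,\frac12)$ and then a sufficiently small $\rho$. Let $0<\tilde\delta\le\rho^2$ and $X(0)=-\rho/4$.*

(a) *For any initial phases, $X$ reaches $\rho/2$ before $-2\rho$ with probability at most $\exp(-(1-\vartheta)^2I+CD)$.*

(b) *If both $|\theta_i(0)|\le\rho^2$, then with probability at least $c\exp(-(1+\vartheta)^2I)$, $X$ reaches $2\rho$ before it reaches $-\rho$ and before $|\theta_1|$ reaches $1$.*

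*Proof.* Upper signs refer to (a) and lower signs to (b). We work on $|X|\le2\rho$, where $g=O(\rho^2)$. Let $P=(1\mp\vartheta)^2P_0$, and define $u_i(X)$ by $k(u_i)=2a_iP/D$. Let $\gamma_i,v_i,\varphi_i$ be the corresponding quantities of Section 2, evaluated at $\theta_i$. Equation (3) and Lemma 1 give

$$\gamma_i\asymp g,\qquad\sum a_i\gamma_i=\frac{g\,(1+O(g))}{1\mp\vartheta},\qquad|\partial_X\varphi_i|\le C\frac{|g'|}g\le Cg^{-1/2}.$$

Also $\dot X=g-\sum a_i\gamma_i+\sum a_iv_i$. For a small constant $\eta>0$, set

$$F_i=\varphi_i\pm\eta,\qquad W=F_1F_2\exp\int_{-\rho/4}^XP .$$

Since $\frac D2\partial_{\theta_i}^2\varphi_i=-Pa_iv_i\varphi_i$, the generator $L$ of Eq.(22) satisfies

$$\frac{LW}W=P\Big(g-\sum a_i\gamma_i\Big)+\sum_i\frac{\pm\eta Pa_iv_i+\dot X\,\partial_X\varphi_i}{F_i}.\tag{23}$$

The first term has sign $\mp$ and modulus at least $\vartheta Pg/2$. If $\theta_i$ is in the core, then $F_i\ge c$ and $|\eta Pa_iv_i/F_i|\le C\eta Pg$. Fix $\eta$ so that this is at most $\vartheta Pg/16$. Outside the core $v_i\le-cg$, so $\pm\eta Pa_iv_i$ has the same sign as the first term.

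In case (a), $\eta\le F_i\le C$. The terms containing $\dot X$ are bounded by $Cg^{-1/2}(g+|v_1|+|v_2|)$. Since $P\ge cg^{-2}$, the negative terms absorb them when $\rho$ is small. Thus $LW\le0$. Initially $W\le C$, while at $X=\rho/2$ we have $W\ge\eta^2\exp((1-\vartheta)^2I-CD)$. Optional stopping proves (a).

In case (b), work in $\Omega=\{F_1>0,F_2>0\}$. The bound $\varphi\le CZ^{-2}$ shows that $|v_i|+\theta_i^2\le Cg$ in $\Omega$. In particular $|\theta_1|<1$ and $|\dot X\partial_X\varphi_i|\le Cg^{1/2}$ there. For small $\rho$, this error is absorbed by the first term of Eq.(23) when $\theta_i$ is in the core, and by $-\eta Pa_iv_i$ otherwise. Thus $LW\ge0$ in $\Omega$.

Initially both phases are in the core, so $W\ge c_0$ with $c_0>0$ independent of $\rho$. On $\partial\Omega$ we have $W=0$. At $X=-\rho$ we have $W\le Ce^{-c\rho^{-3}}\le c_0/2$, and at $X=2\rho$ we have $W\le C\exp((1+\vartheta)^2I)$. Optional stopping proves (b). ∎

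*Proof of Theorem 3.* If $A\le A_c$, the velocity never points out of the box $\{x\le x_c,\ |y|\le y_c\}$. This box is therefore invariant, and there is no escape.

*Local reduction.* At $z_c=(x_c,y_c)$, the Jacobian of $b$ has positive off-diagonal entries. Its left and right null vectors are

$$l=(1,m),\qquad r=\frac{(1,q)}{1+mq},$$

and its other eigenvalue is negative, say $-\nu$. Introduce

$$\psi=l\cdot(z-z_c),\qquad n=q(x-x_c)-(y-y_c),\qquad E=A\sum_il_i(1-\cos\theta_i)\ge0 .$$

Put $\delta'=(1+m)\delta$ and $\beta=G''(x_c)/(2(1+mq)^2)$. Differentiating the identity $l\cdot[b(x,Y(x))+(A_c,A_c)]=G(x)$ twice shows that $\frac12\,l\cdot\nabla^2b(z_c)[r,r]=\beta$. Taylor expansion then gives

$$\dot\psi=\delta'+\beta\psi^2-E+O(|\psi n|+n^2+|\psi|^3),\qquad\dot n=-\nu n+O(\delta+E+\psi^2+n^2).$$

Fix $\vartheta\in(0,\frac12)$, and let $\psi_\pm=\psi\pm Nn^2$. We have $C|\psi n|\le\vartheta\beta\psi^2/4+C_\vartheta n^2$. Choose $N$ so large that the term $\mp2\nu Nn^2$ in $\dot\psi_\pm$ dominates all errors of order $n^2$. In a sufficiently small neighborhood of $z_c$,

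$$\begin{aligned}\dot\psi_+&\le(1+\vartheta)(\delta'+\beta\psi_+^2)-(1-\vartheta)E,\\ \dot\psi_-&\ge(1-\vartheta)(\delta'+\beta\psi_-^2)-(1+\vartheta)E.\end{aligned}\tag{24}$$

Both comparison equations have the form (22), with $I=KD\delta^{-3/2}(1+O(\vartheta)+O(\delta))$.

*The exit points.* Let $z_\rho=(x_\rho,y_\rho)=z_c+\rho r$, and consider the box $\mathcal B=\{x\le x_\rho,\ |y|\le y_\rho\}$. For $\delta\le\rho^2$ we have $b(z_\rho)+(A,A)=O(\rho^2)$. On the right side and on the top side of $\mathcal B$, respectively,

$$\dot x\le C\rho^2-\alpha|x_\rho|(y_\rho^2-y^2),\qquad\dot y\le C\rho^2-\mu y_\rho(x^2-x_\rho^2).$$

The bottom side is symmetric. So the particle can leave $\mathcal B$ only within $O(\rho^2)$ of a corner. Taking $\rho=\sqrt\delta$ proves the last assertion of the theorem.

For the rest of the proof, $\rho$ is small and fixed, and $\delta\to0$. The triangle $\Delta=\mathcal B\cap\{\psi\ge-\rho\}$ has diameter $O(\rho)$. In it, Eq.(24) holds, $\psi\le\rho$, and $\psi_\pm=\psi+O(\rho^2)$.

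*Lower bound.* An attempt begins when the particle, still in $\mathcal B$, reaches $\psi=-\rho/2$. It ends when the particle reaches $\psi=-\rho$ or leaves $\mathcal B$. Attempts at the lower corner are defined by the symmetry $(y,\theta_2)\mapsto(-y,\theta_2+\pi)$.

During an attempt, $\psi_+$ lies below the solution $X$ of the first comparison equation started at $-\rho/4$. If the particle leaves $\mathcal B$, then $X$ reaches $\rho/2$ before $-2\rho$. Successive attempts are separated by a time at least $c\rho$. Lemma 3(a) therefore gives

$$\log\mathrm E\tau\ge(1-O(\vartheta))KD\delta^{-3/2}-CD.\tag{25}$$

*Upper bound.* Before time $\tau$ the particle stays in a fixed rectangle $[-X_0,0]\times[-Y_0,Y_0]$ with $X_0>1$. In the quadrant $\{x\le0,\ y\ge0\}$ the off-diagonal derivatives of $b$ are nonnegative. By Kamke's comparison theorem [16, Ch. 3], ordered initial points and ordered forces give ordered solutions there. Under a constant force, a solution with nonnegative initial velocity is nondecreasing. We use a cycle of three stages, stopped if the particle escapes.

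First, steer both phases to $0$. Under the force $(A_c,A_c)$, the solution from $(-X_0,0)$ increases to the unique equilibrium $z_c$. Under a slightly smaller constant force it is still increasing, and it exceeds $z_1=z_c-\rho r/8$ after a fixed time. During steering, the particle enters $\{y\ge0\}$ in bounded time and then dominates this solution. Hence, from any state and with probability at least $e^{-CD}$, after a fixed time the particle has escaped or satisfies $z\ge z_1$ and $|\theta_i|\le\rho^2$.

Second, let $\tilde z$ be the solution started at $z_1$ with the same noise, so that $z\ge\tilde z$. Wait until $\tilde z$ leaves $\Delta$ or $|\theta_1|$ reaches $1$. The mean waiting time is at most $1/D$. During this stage $\psi(\tilde z)\ge\psi_-(\tilde z)\ge X$, where $X$ solves the second comparison equation from $-\rho/4$. On the event in Lemma 3(b), $\tilde z$ must leave $\Delta$ near the corner $z_\rho$. At that time $z\ge z_c+\rho r/2$.

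Third, steer both phases to $0$ again. Choose $x_2>x_c$ with $z_2=(x_2,Y(x_2))\le z_c+\rho r/4$. Under the force $(A_c,A_c)$, the velocity at $z_2$ is $(G(x_2),0)\ge0$, and the quadrant contains no equilibrium above $z_2$. The solution from $z_2$ therefore crosses $x=0$ in finite time, with speed $A_c$. By continuity it also crosses under a slightly smaller force. By comparison, the particle escapes within a fixed time with probability at least $e^{-CD}$.

If a stage fails, a new cycle begins. The cycles have bounded conditional mean duration, so

$$\log\mathrm E\tau\le(1+O(\vartheta))KD\delta^{-3/2}+CD.\tag{26}$$

Letting $\delta\to0$ and then $\vartheta\to0$ in Eqs.(25) and (26) proves Eq.(21). ∎

The threshold (20) is strictly smaller than the value $2\sqrt3/9$ needed for escape along the $x$-axis. Near the threshold, every escaping path makes an excursion of size about $y_c$ away from that axis. This holds even in the gradient case $\alpha=\mu$, where the most probable exit path under Gaussian noise is the axis itself.

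## 6. Conclusion

For a double well driven by weak SW noise, the exit time is asymptotically exponential. Its mean is the classical Kramers prefactor times $e^S$, with relative error $O(\sqrt{A^2/D})$ uniformly over all amplitudes that allow escape. The equivalent Gaussian noise of [1] gives the correct quasi-potential exactly when $A\to\infty$, and the correct MFET exactly in the window $A^2\ll D\ll A^4$.

Near the critical amplitude the exponent $S$ remains correct up to an additive constant at any fixed $D$, and both of its divergent terms are explicit. For the Maier-Stein system we obtained the threshold, the points through which near-critical escape must pass, and the leading constant in the logarithm of the MFET. The limiting prefactor at fixed $D$ and the lower-order terms in two dimensions are not determined here.
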